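\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Hp}{\mathcal H}
\newcommand{\Vo}{\mathcal V}
\newcommand{\Eu}{\mathcal R}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[A characterization of zero sets of $\Hp^p$ functions]{A characterization of zero sets of $\Hp^p$ functions among divisors of bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
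Let $D$ be a convex domain of finite type in $\C^n$, for instance the unit ball. We give a necessary and sufficient condition for a divisor of bounded density to be the zero set of a function in $\Hp^p(D)$ for some $p>0$. It involves only the hyperbolic length of the part of each inner normal that runs close to the divisor. We also describe the uniqueness sets among these divisors. Alexandre's extension of Varopoulos' theorem is a special case. An example shows that, without a density hypothesis, no condition inherited by subdivisors can describe the zero sets.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Zero sets of functions in the Hardy classes}
Throughout, $D\subset\C^n$, $n\ge2$, is a bounded convex domain with $C^\infty$ boundary, of finite type $m$, and $0\in D$. We write $\delta(z)$ for the distance from $z$ to $bD$, $\lambda$ for Lebesgue measure, $\sigma$ for the area measure of $bD$ normalized to have mass one, and $\sigma_s$ for the area measure of $\{\delta=s\}$. We fix a small $\delta_0>0$ such that $\delta$ is smooth where $\delta<2\delta_0$. A function $\varphi\ge0$ has \emph{bounded $p$-means} if
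$$\sup_{0<s<\delta_0}\int_{\delta=s}\varphi^p\,d\sigma_s<\infty .$$
The Hardy space $\Hp^p=\Hp^p(D)$ consists of the holomorphic $f$ such that $|f|$ has bounded $p$-means. The notation $A\ls B$ means $A\le CB$, and $A\approx B$ means $A\ls B\ls A$.

The zero sets of the Nevanlinna class are exactly the divisors satisfying the Blaschke condition. This is due to Henkin \cite{He} and Skoda \cite{Sk} for strictly pseudoconvex domains, and to Bruna, Charpentier and Dupain \cite{BCD}, Cumenge \cite{Cu} and Diederich and Mazzilli \cite{DM} for convex domains of finite type.

For the Hardy classes the Blaschke condition is not sufficient, and the zero sets depend on $p$ \cite{Ru}. Varopoulos \cite{Va} proved that, in a strictly pseudoconvex domain, a Carleson condition on the divisor produces a defining function in some $\Hp^p$; see also \cite{AC}. Alexandre \cite{Al} extended this to convex domains of finite type, and Charpentier and Dupain \cite{CD} to lineally convex ones. In strictly pseudoconvex domains of $\C^2$, finite area even gives a bounded defining function \cite{Be,Ar}. None of these conditions is necessary. As far as we know, no geometric condition has been shown to be both necessary and sufficient for a general class of divisors, even in the ball.

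We give such a condition for all divisors whose area is locally bounded in the invariant sense. This class contains the divisors considered in \cite{Al}.

\subsection{Divisors of bounded density}
For $z\in D$ and $v\in\C^n$ put
$$\|v\|_z=\bigl(\sup\{t>0:\ z+\xi v\in D\text{ for all }\xi\in\C,\ |\xi|<t\}\bigr)^{-1}.$$
This is a norm. It is comparable to the Kobayashi and Bergman metrics \cite{Gr,Mc}. We denote by $\dist$ the associated length distance, and set
$$Q(z,t)=\{\zeta:\|\zeta-z\|_z<t\},\qquad Q(z)=Q(z,\tfrac12),\qquad \Vo(z)=\lambda(Q(z,1)).$$

Let $\hat X$ be a divisor in $D$ with support $X$. It is the divisor of a holomorphic function $F_0$. Let $u=\log|F_0|$, and let $\theta=(\partial_j\dbar_ku)$ be the Lelong current, regarded as a Hermitian form with measure coefficients. Its trace $\tr\theta=\frac14\Delta u$ is a constant multiple of the area of $\hat X$. Write $\theta=\theta'\tr\theta$ and define the measure
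$$|\theta|=\Bigl(\sup_{\|v\|_z\le1}\theta'_z(v,v)\Bigr)\tr\theta .$$

\begin{definition}
The divisor $\hat X$ has \emph{bounded density} if $|\theta|(Q(z))\ls\Vo(z)$ for all $z\in D$.
\end{definition}

Equivalently, the Bergman area of $\hat X$ is uniformly bounded on Bergman balls of a fixed radius. In the disc this would say that $\hat X$ is a finite union of separated sequences.

For $z\in\overline D$ and $\delta(z)\le s\le\delta_0$, let $z_s$ be the point with $\delta(z_s)=s$ on the inner normal through $z$. Fix any $\rho>0$, let $X_\rho=\{z\in D:\dist(z,X)<\rho\}$, and put
\begin{equation}\label{defL}
L(z)=\int_{\delta(z)}^{\delta_0}\mathbf 1_{X_\rho}(z_s)\,\frac{ds}s ,
\end{equation}
with $L(z)=0$ if $\delta(z)>\delta_0$. For $\zeta\in bD$, the number $L(\zeta)$ is the hyperbolic length of the part of the normal at $\zeta$ that lies within distance $\rho$ of $X$.

\subsection{Main result}
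We call $w\in L^1(\sigma)$ a \emph{representing density} if $w\ge0$ and $\int Gw\,d\sigma=G(0)$ for every holomorphic polynomial $G$.

\begin{theorem}[{\bf Main Theorem}]\label{main}
Let $\hat X$ be a divisor of bounded density in $D$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\hat X$ is the zero divisor of a function in $\Hp^p(D)$ for some $p>0$.
\item There are $p>0$ and a zero-free $g\in\Hp^p(D)$ such that
$$\int_{bD}|g|^p\,e^{pL}\,d\sigma<\infty .$$
\item There is a constant $C$ such that every representing density $w$ satisfies
$$\int_{bD}L\,w\,d\sigma\le C\Bigl(1+\int_{bD}w\log w\,d\sigma\Bigr).$$
\end{enumerate}
Moreover, a nonzero function of $\bigcup_{p>0}\Hp^p(D)$ vanishes on $X$ if and only if {\rm(b)} holds with some $g\not\equiv0$ that is allowed to have zeros.
\end{theorem}

Condition (b) says that $L$ has a pluriharmonic majorant up to an exponentially integrable error. Its form is modelled on Luecking's criterion for Bergman spaces of the disc \cite{Lu}. Condition (c) is its dual; for related duality arguments in one variable see \cite{Kh}.

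The main theorem of \cite{Al} is contained in the case $g=1$. Indeed, its hypothesis says that $|\theta|/\delta$ is a Carleson measure. This gives bounded density at once. By Lelong's lower bound for the area, $L(\zeta)$ is dominated by the integral of $|\theta|/\Vo$ over an admissible approach region at $\zeta$, up to a constant. That integral is exponentially integrable by the John--Nirenberg inequality. Other choices of $g$ allow much larger $L$. In the ball, for example, it suffices that $L(\zeta)\ls|1-\zeta_1|^{-a}$ with $a<1$.

The necessity of (b) has the following consequences.

\begin{corollary}\label{cor}
Let $\hat X$ and $\hat X'$ have bounded density.
\begin{enumerate}[(i)]
\item Suppose that $\sup_{z\in X'}\dist(z,X)<\infty$. If $\hat X$ satisfies {\rm(a)}, so does $\hat X'$. In particular, {\rm(a)} depends only on the set $X$ up to finite Hausdorff distance.
\item Let $D$ be the unit ball and $\tilde L(\zeta)=\frac1{2\pi}\int_0^{2\pi}L(e^{it}\zeta)\,dt$. If $\hat X$ satisfies {\rm(a)}, then $e^{p\tilde L}\in L^1(\sigma)$ for some $p>0$. The converse holds when $L\ls1+\tilde L$.
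\end{enumerate}
\end{corollary}

Theorem \ref{main} does not determine the best exponent $p$, and it does not cover divisors of unbounded density. The next result shows that the second restriction cannot be removed.

\begin{theorem}\label{example}
In the unit ball of $\C^2$ there is a divisor $\hat X$ of bounded density, made of disjoint complex line sections, which is part of the zero divisor of a bounded holomorphic function but is not the zero divisor of a function in any $\Hp^p$.
\end{theorem}

So no condition that passes to subdivisors describes all zero sets of $\bigcup_p\Hp^p$. Also, the two criteria in Theorem \ref{main} are different.

\subsection{Scheme of the proof of the main result}
The proofs in \cite{Va,AC,Al} bound a solution of the Poincar\'e--Lelong equation from above. To get a necessary condition as well, we construct a solution that is comparable to $L$ from both sides.

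\begin{theorem}\mbox{}\label{canon}
Let $\hat X$ have bounded density. There are a holomorphic function $F$ with divisor $\hat X$ and a smooth real function $V$ on $D$ with the following properties.
\begin{enumerate}[(i)]
\item For $g$ holomorphic and $p>0$, the function $gF$ is in $\Hp^p$ if and only if $|g|e^V$ has bounded $p$-means.
\item There are $\alpha_-,\alpha_+,t>0$ such that $e^{V-\alpha_+L}$ and $e^{\alpha_-L-V}$ have bounded $t$-means.
\end{enumerate}
\end{theorem}

The function $V$ is a local average of $\log|F|$. We solve a $\dbar$-equation for its radial derivative, with a Berndtsson--Andersson kernel, and find that the invariant gradient of $V$ is bounded by a spread-out version $\Lambda$ of the density of $\hat X$ (Section \ref{s4}).

For (ii) we apply Green's formula to $W=e^{t(V-\alpha B)}$, where $B$ is a smooth substitute for $L$ (Section \ref{s5}). For small $t$ the function $W$ varies slowly in the invariant metric. Against any slowly varying weight, the Laplacian of $\log|F|$, the normal derivative of $B$ and the function $\Lambda$ have comparable integrals, once each is multiplied by the appropriate power of $\delta$ (Section \ref{s3}). The terms of order $t$ therefore have a sign, decided by $\alpha$, and they dominate the terms of order $t^2$. This is in the spirit of the exponential square estimate of Chang, Wilson and Wolff \cite{CWW}.

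Section \ref{s6} deduces Theorem \ref{main}, and Section \ref{s7} proves Theorem \ref{example}. In Sections \ref{s2}--\ref{s5} we assume that $0\notin X$, which is harmless since Theorem \ref{canon} does not involve the origin. Constants may depend on $D$, $\hat X$ and $\rho$.

\section{Some geometric tools}\label{s2}

\subsection{The norms $\|\cdot\|_z$}
Put $\kappa=\frac1{2m}$ and $Y(z,\zeta)=1+\|z-\zeta\|_\zeta$. Clearly $|v|\ls\|v\|_z\le|v|/\delta(z)$. Concavity of $\delta$ gives $\delta(tz)\approx\delta(z)+1-t$ for $0\le t\le1$.

Let $\mathcal L_a$ be the compact set of complex linear forms $\ell$ such that $\re\ell(z-a)>-1$ on $D$. Since $D$ is an intersection of half-spaces, $\|v\|_a=\max_{\ell\in\mathcal L_a}|\ell(v)|$.

\begin{lemma}\label{norms}
Let $z,\zeta,\xi\in D$ and $v\in\C^n$.
\begin{enumerate}[(i)]
\item $\|v\|_\zeta\le Y(z,\zeta)\|v\|_z$, \ $\delta(z)\le Y(z,\zeta)\delta(\zeta)$, \ and \ $Y(z,\xi)\le Y(z,\zeta)Y(\zeta,\xi)$.
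\item If $y=\|z-\zeta\|_\zeta<1$, then $\|v\|_z\le\|v\|_\zeta/(1-y)$ and $\delta(z)\ge(1-y)\delta(\zeta)$.
\item If $|z-\zeta|\ls\delta(\zeta)$, then $\|v\|_\zeta\ls(\delta(z)/\delta(\zeta))^{2\kappa}\|v\|_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
A form $\ell\in\mathcal L_\zeta$, applied to the largest disc in $D$ centered at $z$ with direction $v$, gives $|\ell(v)|\le(1+\re\ell(z-\zeta))\|v\|_z$. This is the first inequality of (i), and the third follows from it by the triangle inequality. For the second, use the supporting hyperplane at a boundary point nearest to $\zeta$. Part (ii) follows from $Q(\zeta,1)\subset D$ and the concavity of $\delta$.

Part (iii) is the only place where finite type is used. Let $r+1$ be the gauge of $D$, and let $\tau(z,v,\varepsilon)$ be the radius of the largest disc in $\{r<r(z)+\varepsilon\}$ with center $z$ and direction $v$. For $z$ near $bD$ and small $\varepsilon_1\ge\varepsilon_2$ one has
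$$\tau(z,v,\varepsilon_1)\gs(\varepsilon_1/\varepsilon_2)^{1/m}\,\tau(z,v,\varepsilon_2);$$
see \cite{BCD} and \cite[Section 2.1]{Al}. By homogeneity, $\|v\|_{tz}^{-1}=t\,\tau(z,v,|r(tz)|/t)$. This proves (iii) when $\zeta=tz$ is near $bD$. In general we may assume that $z$ is near $bD$ and take $1-t=\min(\delta(\zeta),c_0)$ with $c_0$ small. Then $\delta(tz)\approx\delta(\zeta)$ and $|tz-\zeta|\ls\delta(\zeta)$, so the norms at $tz$ and $\zeta$ are comparable by (i).
\end{proof}

In particular, $\log\delta$ is $1$-Lipschitz for $\dist$, and $|v|\ls\delta(z)^{2\kappa}\|v\|_z$.

For $a\in D$ choose $\ell_1,\dots,\ell_n\in\mathcal L_a$ with maximal $|\det|$. Every $\ell\in\mathcal L_a$ is a combination of them with coefficients of modulus at most one. Hence
$$\max_j|\ell_j(v)|\le\|v\|_a\le\sum_j|\ell_j(v)| .$$
We call $x=(\ell_j(z-a))_j$ the \emph{chart at $a$}. In it, $Q(a)$ lies between two fixed balls. Charts at points a bounded distance apart differ by affine maps of bounded distortion.

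Fix $c>0$, small in terms of $n$ and $\rho$. Choose a maximal family $(a_i)$ for which the sets $Q(a_i,c/10)$ are disjoint. By Lemma \ref{norms}, the sets $Q(a_i,c/2)$ cover $D$ and the sets $Q(a_i)$ have bounded overlap. Take a partition of unity $(\chi_i)$ with $\supp\chi_i\subset Q(a_i,c)$, with $\chi_i\gs1$ on $Q(a_i,c/2)$, and with derivatives of each order uniformly bounded in the chart at $a_i$.

Put $\nu=\lambda/\Vo$, so that $\nu(Q(z))\approx1$. Each $a_i$ has a bounded number of neighbors at distance at most $1$. Therefore a ball of radius $R$ has $\nu$-measure $\ls e^{CR}$.

\begin{lemma}\label{distance}
$\dist(z,\zeta)\ls1+\log Y(z,\zeta)+\log^+\bigl(\delta(\zeta)/\delta(z)\bigr)$.
\end{lemma}

\begin{proof}
Let $\tau=\min\bigl(1,C\delta(\zeta)Y(z,\zeta)^m\bigr)$. If $C$ is large, Lemma \ref{norms}(iii) shows that $(1-\tau)z\in Q((1-\tau)\zeta)$. For $\xi=z$ or $\xi=\zeta$, the segment from $\xi$ to $(1-\tau)\xi$ has length $\ls\log(1+\tau/\delta(\xi))$.
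\end{proof}

\subsection{Slowly varying weights}
By Lemma \ref{distance} we can fix $\eta\in(0,1)$ with the following property: if $\log W$ is $\eta$-Lipschitz for $\dist$, then
\begin{equation}\label{weight}
W(z)\ls W(\zeta)\Bigl(Y(z,\zeta)\max\bigl(1,\delta(\zeta)/\delta(z)\bigr)\Bigr)^{\kappa/2}.
\end{equation}
We call such a function $W>0$ a \emph{weight}. All estimates below are uniform over weights. Define
$$k(z,\zeta)=\bigl(\delta(z)/\delta(\zeta)\bigr)^\kappa\,Y(z,\zeta)^{-M}.$$
By Lemma \ref{norms}, $k$ changes by a bounded factor when either variable moves a bounded distance.

\begin{lemma}\label{kernel}
If $M$ is large enough, then for every weight $W$,
$$\int_Dk(z,\zeta)\,d\nu(\zeta)\ls1,\qquad \int_Dk(z,\zeta)\frac{W(z)}{\delta(z)}\,d\lambda(z)\ls\frac{W(\zeta)\Vo(\zeta)}{\delta(\zeta)} .$$
\end{lemma}

\begin{proof}
Let $T\ge1$ and $s$ be dyadic numbers. Fix $z$, and consider the points $\zeta$ with $Y(z,\zeta)\approx T$ and $\delta(\zeta)\approx s$. There are none unless $s\gs\delta(z)/T$. By the proof of Lemma \ref{distance}, they all lie at distance $\ls1+\log T$ from $(1-\tau)z$, where $\tau=\min(1,CsT^m)$. So they form a set of $\nu$-measure $\ls T^C$. Summing over $s$ and $T$ gives the first estimate.

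Now fix $\zeta$. The convex set $E=D\cap Q(\zeta,T)$ has volume at most $T^{2n}\Vo(\zeta)$. For $s<\delta(\zeta)$, the homothety with center $\zeta$ and ratio $1-s/\delta(\zeta)$ maps $E$ into $E\cap\{\delta\ge s\}$. Hence, for all $s$,
$$\lambda(E\cap\{\delta<s\})\le2n\,\frac s{\delta(\zeta)}\,T^{2n}\Vo(\zeta).$$
Where $Y(z,\zeta)\approx T$ we have $\delta(z)\ls T\delta(\zeta)$. By \eqref{weight}, the second integrand is then
$$\ls T^{1-M}\,\frac{W(\zeta)}{\delta(\zeta)}\Bigl(\frac{\delta(z)}{\delta(\zeta)}\Bigr)^{\kappa/2-1}.$$
Sum over dyadic $s\ls T\delta(\zeta)$, and then over $T$.
\end{proof}

\section{The mass of the divisor}\label{s3}

From now until the end of Section \ref{s6}, $\hat X$ has bounded density. Put $\mu=|\theta|/\Vo$ and
$$\Lambda(z)=\int_Dk(z,\zeta)\,d\mu(\zeta).$$
Bounded density and Lemma \ref{kernel} give
\begin{equation}\label{Lbound}
\mu(Q(z))\ls\Lambda(z)\ls1 .
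\end{equation}
Lemma \ref{norms}(i) gives
\begin{equation}\label{Lharnack}
\Lambda(\zeta)\le\bigl(\delta(\zeta)/\delta(z)\bigr)^\kappa\,Y(z,\zeta)^M\Lambda(z).
\end{equation}
Lelong's lower bound for the area of an analytic set, applied in a chart, shows that $\Lambda\gs1$ on $X_{\rho+1}$. It also shows that the multiplicities of $\hat X$ are bounded.

Let $\beta^-$ be the sum of the $\chi_i$ whose support meets $X$. Let $\beta^+$ be the sum of those whose support meets $X_\rho$. Since $c$ is small,
\begin{equation}\label{beta}
\beta^-\le\mathbf 1_{X_\rho}\le\beta^+\ls\Lambda,\qquad |d\beta^\pm(z)[v]|\ls\Lambda(z)\|v\|_z .
\end{equation}

\begin{proposition}\label{mass}
Let $W$ be a weight with $\int_DW\delta^{-1}d\lambda<\infty$. Then
$$\int_DW\delta\,\tr\theta\ \approx\ \int_D\frac W\delta\,|\theta|\ \approx\ \int_D\frac{W\Lambda}\delta\,d\lambda\ \approx\ \int_D\frac{W\beta^\pm}\delta\,d\lambda .$$
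\end{proposition}

The first comparison is a weighted form of the Malliavin-type inequality of \cite{BCD}.

\begin{proof}
Let $A=\int W\delta^{-1}|\theta|$, which is finite by bounded density. Lemma \ref{kernel} gives $\int W\Lambda\delta^{-1}d\lambda\ls A$. Bounded density gives
$$A\ls\sum_{\supp\chi_i\cap X\ne\emptyset}\frac{W(a_i)\Vo(a_i)}{\delta(a_i)}\ls\int\frac{W\beta^-}\delta\,d\lambda .$$
With \eqref{beta}, the last three integrals are comparable. Also $\delta^2\tr\theta\ls|\theta|$. It remains to prove that $A\ls\int W\delta\tr\theta$.

Let $\Eu=\sum z_j\partial_j$, and choose $t_0>0$ such that $\theta=0$ near $t_0\overline D$. Fix $i$, let $v$ be one of the $n$ coordinate vectors of the chart at $a_i$, and put
$$h(t)=\int u(tx)\,\partial_v\dbar_v\chi_i(x)\,d\lambda(x).$$
Then $h(t_0)=0$ and $h(1)=\int\chi_i\,\theta(v,v)$. Differentiating and integrating by parts once, we get
$$h'(t)=-2\re\int\theta(\Eu,v)(tx)\,\partial_v\chi_i(x)\,d\lambda(x),$$
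where the measure $\theta(\Eu,v)=\sum z_j\bar v_k\,\partial_j\dbar_ku$ is composed with $x\mapsto tx$.

Let $N$ be the geometric mean of the measures $\tr\theta$ and $|\theta|$. Positivity of $\theta$ gives $|\theta(\Eu,v)|\ls\|v\|_yN$ at the point $y$. If $y=tx$ with $x\in\supp\chi_i$, then $|x-y|\ls\delta(y)$. So Lemma \ref{norms}(iii) and \eqref{weight} give
$$\frac{W(a_i)}{\delta(a_i)}\,\|v\|_y\ls W(y)\,\delta(x)^{\kappa-1}\delta(y)^{-\kappa}.$$
On $\supp\chi_i$, the sum of the $n$ measures $\theta(v,v)$ is comparable to $|\theta|$. Multiply $h(1)=\int_{t_0}^1h'$ by $W(a_i)/\delta(a_i)$ and sum over $v$ and $i$. This yields
$$A\ls\int_DW(y)\,\delta(y)^{-\kappa}\Bigl(\int_{t_0\le t\le1,\ y/t\in D}\delta(y/t)^{\kappa-1}dt\Bigr)dN(y)\ls\int_DW\,dN .$$
By the Cauchy--Schwarz inequality, $\int W\,dN\le A^{1/2}(\int W\delta\tr\theta)^{1/2}$. Since $A$ is finite, the proof is complete.
\end{proof}

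\section{The $\partial\dbar$-equation}\label{s4}

\subsection{Regularization}
We average over small invariant balls, as is done for the homotopy operator in \cite{Al}. Let $\phi_i$ be a smooth probability density supported in $\{\|v\|_{a_i}<c\}$, given by one fixed radial function in the chart at $a_i$. Put
$$S\varphi=\sum_i\chi_i\,(\varphi*\phi_i).$$
The operator $S$ fixes pluriharmonic functions, and $S\varphi\ge\varphi$ if $\varphi$ is plurisubharmonic. Jensen's inequality gives $e^{S\varphi}\le S(e^\varphi)$. Let $e=u-Su$.

\begin{lemma}\label{local}
In the chart at $z$, on a ball of fixed radius centered at the origin,
$$\|e\|_{W^{1,1}}+\|\partial\dbar Su\|_{C^1}\ls\Lambda(z).$$
\end{lemma}

\begin{proof}
Work in the chart, on a ball $\Omega\subset Q(z)$ of radius depending only on $n$. The mass of $\Delta u$ on $\Omega$ is $\ls\Lambda(z)$ by \eqref{Lbound}. Let $u_1$ be its Newtonian potential, so that $\|u_1\|_{W^{1,1}(\Omega)}\ls\Lambda(z)$.

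The closed form $i\partial\dbar(u-u_1)$ has harmonic coefficients, which are $O(\Lambda(z))$ as distributions. Hence they are $O(\Lambda(z))$ with all their derivatives on $\frac34\Omega$. By the Poincar\'e and Dolbeault lemmas, this form equals $i\partial\dbar u_2$ on $\frac12\Omega$ with $u_2$ real and $\|u_2\|_{C^1}\ls\Lambda(z)$.

Thus $h=u-u_1-u_2$ is pluriharmonic on $\frac12\Omega$, and $\|u-h\|_{W^{1,1}(\frac12\Omega)}\ls\Lambda(z)$. Since $c$ is small, $Su-h=S(u-h)$ on $\frac14\Omega$. There, each derivative of this function is $O(\Lambda(z))$.
\end{proof}

Summing over the sets $Q(a_i,c)$ we obtain, for every weight $W$,
\begin{equation}\label{ebound}
\int_D\frac W\delta\bigl(|e|+\delta|\nabla e|\bigr)\,d\lambda\ls\int_D\frac{W\Lambda}\delta\,d\lambda ,
\end{equation}
where $\nabla$ is the Euclidean gradient.

\subsection{The $\dbar$-equation}
For a form at the point $z$, we denote by $\|\cdot\|^*_z$ the norm dual to $\|\cdot\|_z$.

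\begin{proposition}\label{dbar}
Let $f$ be a smooth $\dbar$-closed $(0,1)$-form on $D$ with $\|f\|^*_z\ls\Lambda(z)/\delta(z)$. Then $\dbar G=f$ has a smooth solution with $|G|\ls\Lambda/\delta$.
\end{proposition}

\begin{proof}
We use the weighted Koppelman formula of Berndtsson and Andersson \cite{BA}, with rapidly decaying weights as in \cite{Cu}. Ours are built from supporting hyperplanes. Let $\ell_{ij}$, $1\le j\le n$, define the chart at $a_i$, and put
$$s=\sum_{i,j}\chi_i(\zeta)\,\overline{\ell_{ij}(\zeta-z)}\;\ell_{ij}(d\zeta),\qquad q_{ij}=\tfrac14\chi_i(\zeta)\,\ell_{ij}(d\zeta),$$
$$w_{ij}=1+\langle q_{ij},z-\zeta\rangle=1+\tfrac14\chi_i(\zeta)\,\ell_{ij}(z-\zeta).$$
Then $\re w_{ij}\ge\frac12$ on $D\times D$, and $\langle s,\zeta-z\rangle\approx\|z-\zeta\|_\zeta^2$. For a large integer $N$, the Berndtsson--Andersson kernel is
$$K=\sum_{\alpha_0+|\alpha|=n-1}c_\alpha\prod_{i,j}w_{ij}^{-N-\alpha_{ij}}\ \frac{s\wedge(\dbar s)^{\alpha_0}\wedge\bigwedge_{i,j}(\dbar q_{ij})^{\alpha_{ij}}}{\langle s,\zeta-z\rangle^{\alpha_0+1}},$$
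with constants $c_\alpha$ depending on $n$ and $N$. For each $\zeta$ only boundedly many $q_{ij}$ are nonzero. Let $K_l$ be the part of $K$ of degree $l$ in $d\bar z$. The $q_{ij}$ do not depend on $z$, so the projection term of the formula vanishes on $(0,1)$-forms. Thus, up to signs,
\begin{equation}\label{kop}
\omega=\dbar\int\omega\wedge K_0+\int\dbar\omega\wedge K_1
\end{equation}
for every smooth $(0,1)$-form $\omega$ with compact support in $D$.

Let $y=\|z-\zeta\|_\zeta$. In the chart at $\zeta$ we have $|s|\ls y$, $|\dbar s|\ls1+y$ and $|\dbar q_{ij}|\ls1$. For some $(i,j)$ we have $\chi_i(\zeta)\gs1$ and $|\ell_{ij}(z-\zeta)|\gs y$. Hence $\prod|w_{ij}|\gs1+y$, and
$$|f\wedge K_0|\ls\frac{\Lambda(\zeta)}{\delta(\zeta)}\Bigl(y^{1-2n}\mathbf 1_{y<1/2}+Y(z,\zeta)^{-N}\Bigr)d\nu(\zeta).$$
The term supported in $y<\frac12$ has integral $\ls\Lambda(z)/\delta(z)$. For the other term use \eqref{Lharnack} and $\delta(z)\le Y(z,\zeta)\delta(\zeta)$. If $N\ge2M+1$, it is at most
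$$\frac{\Lambda(z)}{\delta(z)}\Bigl(\frac{\delta(z)}{\delta(\zeta)}\Bigr)^{1-\kappa}Y(z,\zeta)^{M-N}\le\frac{\Lambda(z)}{\delta(z)}\,k(z,\zeta).$$
By Lemma \ref{kernel}, $G=\pm\int f\wedge K_0$ satisfies $|G|\ls\Lambda/\delta$.

Finally, apply \eqref{kop} to $\psi(\delta/\varepsilon)f$, where $\psi$ is smooth, $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. For $z$ in a compact set, $Y(z,\zeta)\gs1/\delta(\zeta)$. So the last term of \eqref{kop} is $O(\varepsilon^{N-C})$, with $C$ independent of $N$. For $N$ large, letting $\varepsilon\to0$ gives $\dbar G=f$. Smoothness follows by ellipticity.
\end{proof}

\subsection{The functions $F$ and $V$}
Let $f=\dbar(\Eu Su)$. Since $\Eu$ is holomorphic, $f$ is the contraction of $\partial\dbar Su$ with $\Eu$. On a fixed ball in the chart at $z$, the field $\Eu$ and its derivatives are $O(1/\delta(z))$. By Lemma \ref{local}, $f$ and its first derivatives are $O(\Lambda(z)/\delta(z))$ there. Let $G$ be the solution given by Proposition \ref{dbar}. Interior estimates for the Laplacian in the chart give
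\begin{equation}\label{dG}
|dG(z)[v]|\ls\Lambda(z)\|v\|_z/\delta(z).
\end{equation}

The function $H=\Eu Su-G+G(0)$ is holomorphic and vanishes at $0$. So $h(z)=\int_0^1H(tz)\,dt/t$ is holomorphic and $\Eu h=H$. We define
$$F=F_0\,e^{-2h},\qquad V=S\log|F|=Su-2\re h .$$
Then $\log|F|=V+e\le V$, and $\Eu V=G-G(0)$. Therefore
$$dV(z)[v]=2\re\int_0^1dG(tz)[v]\,dt .$$
By \eqref{dG}, \eqref{Lharnack} and Lemma \ref{norms}(iii), the integrand is $\ls\Lambda(z)\|v\|_z\,\delta(z)^\kappa\delta(tz)^{-1-\kappa}$. Integrating in $t$ gives
\begin{equation}\label{dV}
|dV(z)[v]|\ls\Lambda(z)\|v\|_z .
\end{equation}

\begin{proof}[Proof of Theorem \ref{canon}(i)]
If $|g|e^V$ has bounded $p$-means, then $gF\in\Hp^p$ because $|F|\le e^V$. Conversely, suppose that $0\not\equiv gF\in\Hp^p$. Since $\log|g|+V\le S\log|gF|$, we have
$$|g|^pe^{pV}\le S(|gF|^p).$$
If $\varphi\ge0$, $\delta(z)=s$ is small and $s\le s'\le(1+c)s$, then $S\varphi(z)\ls\int_{Q(z_{s'})}\varphi\,d\nu$. Averaging over $s'$ and using Fubini's theorem, we get
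$$\int_{\delta=s}S\varphi\,d\sigma_s\ls\frac1s\int_{s/2<\delta<3s}\varphi\,d\lambda .$$
For $\varphi=|gF|^p$ the right side is bounded.
\end{proof}

\section{The exponential estimate}\label{s5}

This section proves Theorem \ref{canon}(ii).

\subsection{A smooth substitute for $L$}
Let $\psi$ be smooth, with $0\le\psi\le1$, $\psi=1$ on $[0,\delta_0/2]$ and $\psi=0$ near $\delta_0$. Put
$$B^\pm(z)=\int_{\delta(z)}^{\delta_0}\psi(s)\,\beta^\pm(z_s)\,\frac{ds}s ,$$
and $B^\pm=0$ where $\delta\ge\delta_0$. These functions are smooth. By \eqref{beta},
\begin{equation}\label{BL}
B^-\le L\le B^++\log2,\qquad \nabla\delta\cdot\nabla B^\pm=-\beta^\pm/\delta\quad\text{where }\delta\le\delta_0/2 .
\end{equation}

The differential of the map $z\mapsto z_s=z+(s-\delta(z))\nabla\delta(z)$ sends $v$ to
$$v-(\nabla\delta\cdot v)\nabla\delta+O(s|v|).$$
We have $|\nabla\delta\cdot v|\le\delta(z)\|v\|_z$ and $|v|\ls\delta(z)^{2\kappa}\|v\|_z$. Together with Lemma \ref{norms}(iii), this shows that the norm of the above vector at $z_s$ is $\ls(\delta(z)/s)^{2\kappa}\|v\|_z$. Also $\Lambda(z_s)\ls(s/\delta(z))^\kappa\Lambda(z)$ by \eqref{Lharnack}. Differentiating $B^\pm$ and using \eqref{beta}, we find
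\begin{equation}\label{dB}
|dB^\pm(z)[v]|\ls\Lambda(z)\|v\|_z .
\end{equation}

\subsection{Green's formula}
Let $(B,\beta)$ be $(B^-,\beta^-)$ or $(B^+,\beta^+)$. Let $\alpha>0$ and $t\in\mathbb R$, and put
$$W=e^{t(V-\alpha B)},\qquad\varepsilon=|t|(1+\alpha),\qquad I(s)=\int_{\delta=s}W\,d\sigma_s .$$
From now on, constants do not depend on $t$, $\alpha$ or $s$, provided that $\varepsilon$ and $s$ are small.

By \eqref{dV}, \eqref{dB} and \eqref{Lbound}, the function $\log W$ is $C\varepsilon$-Lipschitz for $\dist$. In particular $|\nabla W|\ls\varepsilon W/\delta$. We assume that $C\varepsilon\le\eta/4$. Then \eqref{weight} gives $W\ls\delta^{-\kappa/2}$, so $\int W\,d\lambda\ls1$.

For small $s$ put $W_s=W\min(1,\delta/s)^{\eta/2}$. This is a weight, and it equals $W$ where $\delta\ge s$. If $\delta(z)\le s$, then $\dist(z,z_s)\le\log(s/\delta(z))$, so $W_s(z)\le W(z_s)(\delta(z)/s)^{\eta/4}$. Hence
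\begin{equation}\label{edge}
\int_{\delta<8s}\frac{W_s}\delta\,d\lambda\ls I(s).
\end{equation}
Thus Proposition \ref{mass} applies to $W_s$. We write
$$E=\int_D\frac{W_s\Lambda}\delta\,d\lambda<\infty .$$

Let $\Gamma$ be a smooth convex function on $\mathbb R$ with $\Gamma=0$ on $(-\infty,1]$ and $\Gamma'=1$ on $[2,\infty)$. Put
$$\gamma=s\,\Gamma(\delta/s),\qquad\gamma'=\Gamma'(\delta/s),\qquad\gamma''=s^{-1}\Gamma''(\delta/s).$$
For this definition and in the integrations by parts below, we modify $\delta$ on the compact set $\{\delta\ge\delta_0\}$ so that it is smooth and still at least $\delta_0$ there. This only produces terms $O(1)$. The functions $\gamma$ and $\gamma'$ have compact support in $D$. We have $\gamma\le\delta$ everywhere, and $\gamma\ge\delta/2$ where $\delta\ge4s$.

Consider the two nonnegative quantities
$$A_1=\int\gamma\,W\,\Delta\log|F|,\qquad A_2=\int\gamma'\,\frac{W\beta}\delta\,d\lambda .$$
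They are bounded above by constant multiples of the first and last integrals in Proposition \ref{mass}, taken with the weight $W_s$. They are also bounded below by constant multiples of the parts of these integrals over $\{\delta\ge4s\}$. By bounded density and \eqref{edge}, the parts over $\{\delta<4s\}$ are $O(I(s))$. So there are constants $c_1,C_1>0$ such that
\begin{equation}\label{A12}
c_1E-C_1\bigl(1+I(s)\bigr)\le A_j\le C_1(E+1),\qquad j=1,2 .
\end{equation}

\begin{lemma}\label{green}
Let $J=\int\gamma''W\,d\lambda$. Then $J\approx I(s)$, and
$$J=t(A_1-\alpha A_2)+O\bigl(1+|t|\,I(s)+|t|\,\varepsilon E\bigr).$$
\end{lemma}

\begin{proof}
The first assertion holds because $W$ is a weight. All integrals below are taken with respect to $\lambda$.

The divergence of $\gamma'W\nabla\delta$ has integral zero, and $\Delta\delta$ is bounded. Using \eqref{BL} we get
\begin{equation}\label{J1}
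J=-\int\gamma'\,\nabla\delta\cdot\nabla W+O(1)=-t\int\gamma'W\,\nabla\delta\cdot\nabla V-t\alpha A_2+O(1).
\end{equation}
Next, $\log|F|=V+e$ is locally in $W^{1,1}$, so an integration by parts in $A_1$ gives
\begin{equation}\label{J2}
-\int\gamma'W\,\nabla\delta\cdot\nabla V=A_1+\int\gamma\,\nabla W\cdot\nabla(V+e)+\int\gamma'W\,\nabla\delta\cdot\nabla e .
\end{equation}
Since $\gamma|\nabla W|\ls\varepsilon W_s$ and $|\nabla V|\ls\Lambda/\delta$, estimate \eqref{ebound} shows that the middle term is $O(\varepsilon E)$. The last term equals
$$-\int e\,\bigl(\gamma''W+\gamma'\,\nabla\delta\cdot\nabla W+\gamma'W\Delta\delta\bigr).$$
By Lemma \ref{local} and \eqref{Lbound}, $|e|$ has bounded local averages. So the first part of this integral is $O(I(s))$ and the third is $O(1)$. The second part is $O(\varepsilon E)$ by \eqref{ebound}. Now substitute \eqref{J2} into \eqref{J1}.
\end{proof}

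\subsection{The choice of $\alpha$ and $t$}
First take $B=B^-$ and $t>0$. Choose $\alpha=\alpha_+$ with $\alpha_+c_1\ge C_1+1$. By \eqref{A12},
$$t(A_1-\alpha A_2)\le-tE+C\varepsilon\bigl(1+I(s)\bigr).$$
Next take $B=B^+$ and $t<0$. Choose $\alpha=\alpha_-$ with $\alpha_-C_1\le c_1/2$. Then
$$t(A_1-\alpha A_2)\le-\tfrac12c_1|t|E+C\varepsilon\bigl(1+I(s)\bigr).$$
In both cases $\alpha$ is now fixed, and $\varepsilon\to0$ as $t\to0$. For small $|t|$, the negative term absorbs the error $O(|t|\varepsilon E)$ of Lemma \ref{green}. We are left with
$$I(s)\le C+C\varepsilon I(s).$$
Since $I(s)$ is finite, it is bounded independently of $s$ when $|t|$ is small.

Thus $e^{V-\alpha_+B^-}$ and $e^{\alpha_-B^+-V}$ have bounded $t$-means for small $t>0$. By \eqref{BL}, this proves Theorem \ref{canon}(ii).\qed

\section{Proof of the main theorem}\label{s6}

Let $P$ be the Poisson integral of $D$ for the Euclidean Laplacian. We use the following standard facts \cite{St}. If $0\le\varphi\in L^1(\sigma)$, then $P[\varphi]$ has bounded $1$-means. A function $g\in\Hp^p$ has nontangential limits almost everywhere, and its nontangential maximal function $Ng$ is in $L^p(\sigma)$. If $g\not\equiv0$, then $\log|g|$ is integrable on $bD$ and $\log|g|\le P[\log|g|]$. We also use that, by H\"older's inequality, a product of two functions with bounded means for some positive exponents has the same property.

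\smallskip
\emph{Necessity of {\rm(b)}.}
Let $0\not\equiv f\in\Hp^q$ vanish on $X$. The multiplicities of $\hat X$ are bounded, so after replacing $f$ by a power if necessary, $g_0=f/F$ is holomorphic. If $f$ has divisor $\hat X$, no power is needed and $g_0$ has no zeros. By Theorem \ref{canon}, the function
$$|g_0|e^{\alpha_-L}=|g_0|e^V\cdot e^{\alpha_-L-V}$$
has bounded means for some exponent. Let $g=g_0^{\,l}$, where $l$ is an integer with $l\alpha_-\ge1$. Then $|g|e^L$ has bounded $p$-means for some $p>0$. So $g\in\Hp^p$, and Fatou's lemma along the normals gives $\int_{bD}|g|^pe^{pL}d\sigma<\infty$.

\smallskip
\emph{Sufficiency of {\rm(b)}.}
Let $g\not\equiv0$ satisfy the condition. Then $L\in L^1(\sigma)$. Let $L'$ be defined by \eqref{defL} with $\rho/2$ in place of $\rho$.

Let $z$ be near $bD$, and let $\zeta\in bD$ be within Euclidean distance $c_2\delta(z)$ of the projection of $z$ on $bD$. If $c_2$ is small, then $\dist(\zeta_s,z_s)<\rho/2$ for all $s\ge\delta(z)$, so $L(\zeta)\ge L'(z)$. The harmonic measure at $z$ of the set of these $\zeta$ is at least some $c_3>0$. Hence $c_3L'\le P[L]$, and Jensen's inequality gives
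$$\bigl(|g|e^{c_3L'}\bigr)^p\le P\bigl[|g|^pe^{pL}\bigr].$$
Apply Theorem \ref{canon} with $\rho/2$, and choose an integer $l$ with $lc_3\ge\alpha_+$. Then
$$|g^{\,l}F|\le\bigl(|g|e^{c_3L'}\bigr)^l\,e^{V-\alpha_+L'},$$
so $g^{\,l}F$ belongs to some $\Hp^q$. It vanishes on $X$, and its divisor is $\hat X$ if $g$ has no zeros.

This proves the equivalence of (a) and (b), and the last assertion of the theorem.

\smallskip
\emph{{\rm(b)} implies {\rm(c)}.}
Let $w$ be a representing density with $\int w\log w\,d\sigma<\infty$. For $r<1$, the function $\log g(r\,\cdot)$ is a uniform limit of polynomials on $\overline D$. Hence $\int\log|g(r\zeta)|\,w\,d\sigma=\log|g(0)|$. Young's inequality shows that $w\log^+Ng$ is integrable. Fatou's lemma then gives
\begin{equation}\label{jensen}
\int\log|g|\,w\,d\sigma\ge\log|g(0)| .
\end{equation}
Jensen's inequality for the probability measure $w\sigma$ gives
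\begin{equation}\label{gibbs}
p\int(L+\log|g|)\,w\,d\sigma\le\int w\log w\,d\sigma+\log\int|g|^pe^{pL}\,d\sigma .
\end{equation}
These two inequalities imply (c).

\smallskip
\emph{{\rm(c)} implies {\rm(b)}.}
The functional $\varphi\mapsto\log\int e^\varphi d\sigma$ is convex and continuous on $C(bD)$. Its conjugate is $\int w\log w\,d\sigma$ at a probability measure $w\sigma$, and $+\infty$ at every other measure. Fenchel's duality theorem therefore gives
$$\inf_G\ \log\int e^{\varphi+\re G}\,d\sigma=\sup_w\Bigl(\int\varphi\,w\,d\sigma-\int w\log w\,d\sigma\Bigr).$$
Here $G$ runs over the polynomials vanishing at $0$, and $w$ over the representing densities.

Since $X_\rho$ is open, $L$ is lower semicontinuous on $bD$. So it is the limit of an increasing sequence of continuous functions $\varphi_k\ge0$. Let $p=1/C$. By (c) there are polynomials $G_k$ with $G_k(0)=0$ such that $g_k=e^{G_k/p}$ satisfies $\int|g_k|^pe^{p\varphi_k}d\sigma\le\exp(2)$.

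The $g_k$ are bounded in $\Hp^p$, so a subsequence converges locally uniformly to a function $g$. We have $g(0)=1$, and $g$ has no zeros by Hurwitz's theorem. For $j\le k$,
$$|g_k|^pe^{pP[\varphi_j]}\le P\bigl[|g_k|^pe^{p\varphi_k}\bigr],$$
and the right side has uniformly bounded $1$-means. Let $k\to\infty$, pass to the boundary by Fatou's lemma, and let $j\to\infty$. This gives (b).\qed

\begin{proof}[Proof of Corollary \ref{cor}]
(i) For some $R$ we have $X'_\rho\subset X_{\rho+R}$. Apply Theorem \ref{main} to $\hat X$ with radius $\rho+R$, and then to $\hat X'$ with radius $\rho$.

(ii) Take $g$ as in (b). For almost every $\zeta$, the mean of $\log|g|$ on the circle $\{e^{it}\zeta\}$ is at least $\log|g(0)|$. By Jensen's inequality, $|g(0)|^pe^{p\tilde L(\zeta)}$ is at most the mean of $|g|^pe^{pL}$ on this circle. Now integrate in $\zeta$. For the converse take $g=1$.
\end{proof}

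\section{An example}\label{s7}

We prove Theorem \ref{example}. Let $\B$ be the unit ball of $\C^2$. For $\xi\in b\B$ and small $s>0$, let $a=(1-s)\xi$ and put
$$k_a(z)=\frac{1-|a|^2}{1-\langle z,a\rangle},\qquad H_a=\{z\in\overline\B:\ k_a(z)=1\},$$
$$T_a=\{z\in\overline\B:\ |1-\langle z,\xi\rangle|<4s\}.$$
Then $|k_a|\le2$ on $\overline\B$, and $H_a$ is the section of $\overline\B$ by the line $\langle z,\xi\rangle=1-s$.

At a point $\zeta\in H_a\cap\B$, the form $v\mapsto-\langle v,\xi\rangle/s$ belongs to $\mathcal L_\zeta$. With Lemma \ref{norms}, this shows that
\begin{equation}\label{tent}
Q(z)\cap H_a\ne\emptyset\quad\Longrightarrow\quad Q(z)\subset T_a .
\end{equation}

\subsection{The divisor}
For $j\ge1$ put $x_j=1-2^{-j}$ and $r_j=2^{-j-1}\exp(-8^j)$, and let
$$U_j=\{\zeta\in b\B:\ |\zeta_1-x_j|<r_j\},\qquad U_j'=\{z\in\overline\B:\ |z_1-x_j|<2r_j\}.$$
For $j=1,2,\dots$ in turn, we choose $j8^j$ successive \emph{generations} of points.

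A generation has its own value of $s$, less than half of the preceding one. It is a maximal family of points $a=(1-s)\xi$ such that the sets $T_a$ are pairwise disjoint, satisfy $T_a\cap b\B\subset U_j$, and miss all the sets $H_{a'}$ of earlier generations. Those finitely many sets meet $b\B$ in a compact null set. So if $s$ is small enough, the generation has $\approx\sigma(U_j)/s^2$ points.

For $z\in\overline\B$, at most $C4^l$ points of one generation satisfy $|1-\langle z,a\rangle|\le2^ls$. Hence the sum of $|k_a|^3$ over one generation is $\ls1$ on $\overline\B$. Outside $U_j'$ this sum tends to $0$ uniformly as $s\to0$. Let $\mathcal A_j$ be the set of all points chosen at stage $j$. Taking the values of $s$ small enough, we have
\begin{equation}\label{sums}
\sum_{a\in\mathcal A_j}|k_a|^3\ls j8^j\ \text{ on }\overline\B,\qquad\sum_{a\in\mathcal A_j}|k_a|^3\le2^{-j}\ \text{ on }\overline\B\setminus U_j' .
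\end{equation}

Let $\hat X$ be the union of all the $H_a\cap\B$, each with multiplicity one. By \eqref{tent}, each $Q(z)$ meets at most one of them. So $\hat X$ has bounded density.

\subsection{A bounded function vanishing on $X$}
The Weierstrass factor $\mathcal E(w)=(1-w)\exp(w+w^2/2)$ satisfies $|\mathcal E(w)-1|\ls|w|^3$ for $|w|\le2$. The Blaschke factor $b_j(z)=(x_j-z_1)/(1-x_jz_1)$ satisfies $|b_j|\le\exp(-8^j)$ on $U'_j$. Let $l$ be a large integer and put
$$f=\prod_{j\ge1}\Bigl(b_j^{\,lj}\prod_{a\in\mathcal A_j}\mathcal E(k_a)\Bigr).$$
The product converges locally uniformly, by \eqref{sums} and because $\sum j2^{-j}<\infty$. By \eqref{sums} again, the modulus of the $j$-th factor is at most $1$ on $U_j'$ and at most $\exp(C2^{-j})$ elsewhere. So $f$ is bounded, and its divisor contains $\hat X$.

\subsection{Failure of condition (b)}
Let $a=(1-s)\xi$ be one of the chosen points, and let $|1-\langle\zeta,\xi\rangle|<c_4s$ with $c_4$ small. Then the part of the radius through $\zeta$ where $s\le\delta\le(1+c_4)s$ lies within distance $\rho$ of $a$. So each generation of stage $j$ contributes $\gs\sigma(U_j)$ to $\int_{U_j}L\,d\sigma$. With $w_j=\mathbf 1_{U_j}/\sigma(U_j)$ we get
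$$\int L\,w_j\,d\sigma\gs j8^j,\qquad\int w_j\log w_j\,d\sigma=\log r_j^{-2}\ls8^j .$$

Suppose that (b) holds with a zero-free $g$. The density $w_j$ represents the point $(x_j,0)$, as one sees by integrating first in $\arg\zeta_2$ and then in $\zeta_1$. The proof of \eqref{jensen} therefore gives
$$\int\log|g|\,w_j\,d\sigma\ge\log|g(x_j,0)| .$$
The function $\log|g|$ is harmonic and its absolute value has bounded $1$-means. Hence $\log|g|\ge-C\delta^{-3}$, and in particular $\log|g(x_j,0)|\ge-C8^j$.

Inequality \eqref{gibbs} now gives $j8^j\ls8^j$ for all $j$, which is impossible. By Theorem \ref{main}, $\hat X$ is not the zero divisor of a function in any $\Hp^p$.\qed

\begin{thebibliography}{CWW}

\bibitem[Al]{Al} W. Alexandre, \emph{Zero sets of $\Hp^p$ functions in convex domains of finite type}, arXiv:1602.03848.

\bibitem[AC]{AC} M. Andersson and H. Carlsson, \emph{On Varopoulos' theorem about zero sets of $H^p$-functions}, Bull. Sci. Math. 114 (1990).

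\bibitem[Ar]{Ar} J. Arlebrink, \emph{Zeros of bounded holomorphic functions in strictly pseudoconvex domains in $\C^2$}, Ann. Inst. Fourier 43 (1993), 437--458.

\bibitem[Be]{Be} B. Berndtsson, \emph{Integral formulas for the $\partial\bar\partial$-equation and zeros of bounded holomorphic functions in the unit ball}, Math. Ann. 249 (1980), 163--176.

\bibitem[BA]{BA} B. Berndtsson and M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982), 91--110.

\bibitem[BCD]{BCD} J. Bruna, Ph. Charpentier and Y. Dupain, \emph{Zero varieties for the Nevanlinna class in convex domains of finite type in $\C^n$}, Ann. of Math. 147 (1998), 391--415.

\bibitem[CWW]{CWW} S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. 60 (1985), 217--246.

\bibitem[CD]{CD} Ph. Charpentier and Y. Dupain, \emph{Zeros sets of $H^p$ functions in lineally convex domains of finite type in $\C^n$}, arXiv:1805.10199.

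\bibitem[Cu]{Cu} A. Cumenge, \emph{Zero sets of functions in the Nevanlinna or the Nevanlinna--Djrbachian classes}, Pacific J. Math. 199 (2001), 79--92.

\bibitem[DM]{DM} K. Diederich and E. Mazzilli, \emph{Zero varieties for the Nevanlinna class on all convex domains of finite type}, Nagoya Math. J. 163 (2001), 215--227.

\bibitem[Gr]{Gr} I. Graham, \emph{Distortion theorems for holomorphic maps between convex domains in $\C^n$}, Complex Variables 15 (1990), 37--42.

\bibitem[He]{He} G. M. Henkin, \emph{Solutions with estimates of the H. Lewy and Poincar\'e--Lelong equations. Construction of functions of the Nevanlinna class with prescribed zeros in strictly pseudoconvex domains}, Dokl. Akad. Nauk SSSR 224 (1975).

\bibitem[Kh]{Kh} B. N. Khabibullin, \emph{Zero (sub)sets for spaces of holomorphic functions and (sub)harmonic minorants}, arXiv:math/0412359.

\bibitem[Lu]{Lu} D. H. Luecking, \emph{Zero sequences for Bergman spaces}, Complex Variables 30 (1996), 345--362.

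\bibitem[Mc]{Mc} J. D. McNeal, \emph{Invariant metric estimates for $\bar\partial$ on some pseudoconvex domains}, Ark. Mat. 39 (2001), 121--136.

\bibitem[Ru]{Ru} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem[Sk]{Sk} H. Skoda, \emph{Valeurs au bord pour les solutions de l'op\'erateur $d''$, et caract\'erisation des z\'eros des fonctions de la classe de Nevanlinna}, Bull. Soc. Math. France 104 (1976), 225--299.

\bibitem[St]{St} E. M. Stein, \emph{Boundary Behavior of Holomorphic Functions of Several Complex Variables}, Princeton University Press, 1972.

\bibitem[Va]{Va} N. Th. Varopoulos, \emph{Zeros of $H^p$ functions in several complex variables}, Pacific J. Math. 88 (1980), 189--246.

\end{thebibliography}

\end{document}
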